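\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title{Smoothness of generalized solutions of nonlocal elliptic problems in domains of arbitrary dimension}
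\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliptic equations of order $2m$ with general nonlocal boundary conditions are considered in bounded domains of $\R^n$, $n\ge2$. For all $k\ge2m$ and $1<p<\infty$, we give necessary and sufficient conditions for every generalized solution from $W^\ell_q$ to belong to $W^k_p$. This extends Gurevich's criterion for $n=2$, $p=q=2$, $k=2m$. The eigenvalues of the model problem may vary and branch along the conjugation set. Consistency conditions for the border case are also found.
\end{abstract}

\section{Introduction}

The study of elliptic equations with nonlocal conditions began in 1932 with Carleman~\cite{Car}, who linked the values of a harmonic function at different boundary points. Conditions linking boundary values with interior ones are due to Bitsadze and Samarskii~\cite{BS}, and a general theory was built by Skubachevskii and his school~\cite{Sk86,Sk90,G01,GS}. Suppose that the support of the nonlocal terms reaches the \emph{conjugation set} $\cK$, along which different boundary conditions meet. Then solutions may be singular near $\cK$, however smooth the boundary and the data are. One would like to know exactly when this does not happen.

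For second-order equations in plane domains, this question was studied in~\cite{Sk01,G06}. For equations of order $2m$ in plane domains, Gurevich~\cite{G08} found necessary and sufficient conditions for all generalized solutions from $W_2^\ell$ to belong to $W_2^{2m}$. In dimension $n\ge3$, the set $\cK$ is an edge. The general results that we know of in that case~\cite{Sk90,G01,GS} concern solvability in weighted spaces.

We prove a smoothness criterion in \emph{every dimension}, for the passage from $W_q^\ell$ to $W_p^k$ with \emph{any} $k\ge2m$ and $1<p<\infty$. It consists of two conditions at each point of $\cK$. First, every solution $r^\lambda\sum_j\varphi_j(\omega)\ln^jr$ of the plane model problem with polynomial right-hand side and
$$
\ell-2/q<\Re\lambda\le k-2/p
$$
must be a polynomial. Second, the model problem with a parameter dual to the edge variables must have trivial kernel. The second condition has no planar counterpart and does not follow from the first. No solvability assumption is made.

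Here is an illustration. Let $G\subset\R^n$ be a smooth bounded domain whose boundary is divided by a closed $(n-2)$-dimensional manifold $\cK$ into parts $\Gamma_1$ and $\Gamma_2$. Consider the problem
\begin{equation}\label{intro}
\Delta u=f_0\ \text{ in }G,\qquad u(x)+b_\sigma(x)u(\Omega_\sigma x)=f_\sigma(x)\ \text{ on }\Gamma_\sigma,\quad\sigma=1,2.
\end{equation}
The functions $b_\sigma$ are real, smooth, and supported near $\cK$. If $x\in\Gamma_\sigma$ lies at geodesic distance $r$ from its nearest point $g\in\cK$, then $\Omega_\sigma x$ lies at distance $r$ from $g$ on the inward normal at $g$. Let $p>2n/(n+2)$. We show that all generalized solutions $u\in W_2^1(G)$ with $f_0\in L_p$, $f_\sigma\in W_p^{2-1/p}$ belong to $W_p^2(G)$ if and only if, at every point of $\cK$,
\begin{equation}\label{introcond}
b_1+b_2\le-2\qquad\text{or}\qquad b_1+b_2>2\cos(\pi/p).
\end{equation}
For $n=p=2$, see~\cite{G06}. When $b_1+b_2\le-2$, two eigenvalues move along the line $\Re\lambda=0$, which is critical for $W_2^1$, and merge where $b_1+b_2=-2$. An arbitrarily small complex perturbation of the coefficients then destroys smoothness. So the criterion cannot be proved just by freezing coefficients. Lemma~\ref{weak} deals with this difficulty.

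Both conditions have predecessors for local problems. The first is Dauge's injectivity modulo polynomials~\cite{D88,D92}, which refines the theory of Kondrat'ev~\cite{Kon}. Invertibility of the model operator with a parameter is the hypothesis of Maz'ya and Plamenevskii~\cite{MP} and, in the nonlocal case, of~\cite{Sk90,GS}. Asymptotics with exponents varying along an edge were obtained in~\cite{MR,CD}. Our derivation of an a priori estimate from a Liouville theorem adapts Simon's scaling method~\cite{Sim}.

Section~\ref{setting} sets up the problem. In Sec.~\ref{pres}, we state the criterion and prove sufficiency. Section~\ref{border} treats the border case, in which $p=2$ and $k-1$ is a proper eigenvalue of constant multiplicity. Necessity is proved in Sec.~\ref{viol}, and Sec.~\ref{examples} contains examples. Auxiliary estimates are placed in the Appendix.

\section{Nonlocal Problems in Multidimensional Domains}\label{setting}

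\subsection{Statement of the Problem}

Let $G\subset\R^n$, $n\ge2$, be a bounded domain, and put $d=n-2$. Let $\cK\subset\partial G$ be a compact $d$-dimensional $C^\infty$ manifold without boundary. We assume that $\partial G\setminus\cK$ consists of finitely many disjoint, relatively open $C^\infty$ hypersurfaces $\Gamma_i$, two of which meet at each point of $\cK$. Fix integers $k,\ell$ and numbers $p,q$ with
\begin{equation}\label{range}
k\ge2m,\quad 0\le\ell<k,\quad 1<p<\infty,\quad 1\le q<\infty,\quad \ell-n/q<k-n/p.
\end{equation}
Put
$$
\beta_0=\ell-2/q,\qquad\beta=k-2/p.
$$
By~\eqref{range}, $\beta_0<\beta$.

Let $\mathbf P$ and $B_{i\mu s}$ ($\mu=1,\dots,m$; $s=0,\dots,S_i$) be differential operators of orders $2m$ and $m_{i\mu}\le2m-1$ with complex $C^\infty$ coefficients.

\begin{condition}\label{ell}
$\mathbf P$ is properly elliptic in $\overline G$, and $\{B_{i\mu0}\}_{\mu=1}^m$ satisfies the Lopatinsky condition on $\overline{\Gamma_i}$.
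\end{condition}

Let $\Omega_{is}$, $s\ge1$, be diffeomorphisms defined near $\overline{\Gamma_i}\cap\cK$ which map this set into $\cK$ and the nearby points of $\Gamma_i$ into $G$. Points $g\in\overline{\Gamma_i}\cap\cK$ and $\Omega_{is}(g)$ are declared equivalent. The classes of the resulting equivalence relation on $\cK$ are called \emph{orbits}. We write $x=(y,z)\in\R^2\times\R^d$ and denote the polar coordinates of $y$ by $r,\omega$.

\begin{condition}\label{geo}
Each orbit is finite. Near its points $g_1,\dots,g_N$ there are smooth coordinates $(y,z)$, centered at these points, in which $\cK$ is $\{y=0\}$ and $G$ is $K_j\times\R^d$, where $K_j=\{r>0,\ |\omega|<\omega_j\}$, $0<\omega_j<\pi$. In these coordinates each $\Omega_{is}$ has the form $(y,z)\mapsto(\cG y,z)$, with $\cG$ a rotation followed by a homothety.
\end{condition}

This is the geometric hypothesis of~\cite[Conditions 1.3, 1.4]{GS}. For $n=2$ it includes that of~\cite{G08}. Both conditions are assumed throughout.

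Let $\eta$ be a cut-off function, equal to one near $\cK$ and supported sufficiently close to $\cK$. Put $G^\delta=\{x\in G:\operatorname{dist}(x,\cK)>\delta\}$. Let
$$
\mathbf B^2_{i\mu}:W_p^k(G^\varkappa)\to W_p^{k-m_{i\mu}-1/p}(\Gamma_i)
$$
be arbitrary bounded linear operators, for some $\varkappa>0$. We consider the problem
\begin{equation}\label{prob}
\begin{aligned}
\mathbf Pu&=f_0&&\text{in }G,\\
B_{i\mu0}u+\eta\sum_{s\ge1}(B_{i\mu s}u)\circ\Omega_{is}+\mathbf B^2_{i\mu}u&=f_{i\mu}&&\text{on }\Gamma_i.
\end{aligned}
\end{equation}

\begin{definition}[cf. {\cite[Definition 2.1]{G08}}]
A \emph{generalized solution} is a function $u\in W_q^\ell(G)$ which belongs to $W_p^k(G^\delta)$ for all $\delta>0$ and satisfies~\eqref{prob} away from $\cK$, with some $f_0\in W_p^{k-2m}(G)$ and $f_{i\mu}\in W_p^{k-m_{i\mu}-1/p}(\Gamma_i)$.
\end{definition}

\subsection{Model Problems}\label{model}

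Fix an orbit, and let $K$ be the disjoint union of the angles $K_j$. Near the orbit, $u$ becomes a function $U$ on $K\times\R^d$. A polynomial on $K$ means one polynomial on each $K_j$.

We label the equations near the orbit by an index $\iota$ and denote their orders by $m_\iota$. For the differential equation in $K_j$, put $K'_\iota=K_j$. For a condition on a side of $K_j$, let $K'_\iota\subset K_j$ be an angle adjoining this side. We take it so narrow that the maps $\cG$ in the nonlocal terms send $\overline{K'_\iota}\setminus\{0\}$ into $K$. The left-hand side of the $\iota$th equation, without $\mathbf B^2_{i\mu}$, is then a function $L_\iota U$ on $K'_\iota\times\R^d$. It is a sum of terms $(cD^\alpha U)(\cG y,z)$ with $|\alpha|\le m_\iota$ and smooth $c$, where $D=-i\partial$. Set $L=\{L_\iota\}$.

A \emph{datum} is a collection $F=\{F_\iota\}$ of functions on these sets. Two collections are identified if their interior components coincide and their boundary components have equal traces on the corresponding sides. Norms of data are infima over representatives.

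We write $\|\cdot\|$ for the $L_p$ norm and $\nabla^iU$ for the collection of derivatives of order $i$, and we put $\nabla^{k-\mathbf m}F=\{\nabla^{k-m_\iota}F_\iota\}$. For $a\ge0$, set
$$
\|U\|_{W_a}=\sum_{i\le k}\|r^a\nabla^iU\|,\qquad
\|F\|_{\cW_a}=\sum_\iota\sum_{i\le k-m_\iota}\|r^a\nabla^iF_\iota\|.
$$
The same spaces of functions of $y$ alone are denoted by $W_a(K)$ and $\cW_a(K)$. For functions of $y$ we also use the Kondrat'ev spaces with the norms
$$
\|V\|_{H_\gamma}=\sum_{i\le k}\|r^{i-\gamma-2/p}\nabla^iV\|,\qquad
\|F\|_{\cH_\gamma}=\sum_\iota\sum_{i\le k-m_\iota}\|r^{i+m_\iota-\gamma-2/p}\nabla^iF_\iota\|.
$$
Below, $\zeta=\zeta(r)$ is a cut-off function with small support, equal to one near $0$, and $O$ is a small ball about $0\in\R^d$. For $d=0$, everything involving $z$ is to be omitted.

A \emph{local solution} is a function $U\in W_q^\ell(K\times O)$ which vanishes for $r\ge r_0$, belongs to $W_p^k$ on each set $\{r>\delta\}$, and satisfies $LU\in\cW_0$ over $O$. Since $L(\zeta U)=LU$ near the edge, a generalized solution multiplied by $\zeta$ is a local solution, and $r_0$ may be taken as small as we wish. Near the edge, its datum is $\{f_0,\ f_{i\mu}-\mathbf B^2_{i\mu}u\}$. Conversely, a local solution supported close to the origin, extended by zero, is a generalized solution with $\mathbf B^2_{i\mu}u=0$.

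Freeze the principal part of $L$ at $(0,z)$ and replace $D_z$ by $\xi\in\R^d$. This gives an operator $\cL(z,\xi)$ on $K$. Put
$$
\cL(z)=\cL(z,0),\qquad L^0=\cL(0,D_z),\qquad L'=L-\cL(z).
$$
Each term of $L'_\iota$ either has a coefficient vanishing at $y=0$ or contains fewer than $m_\iota$ derivatives in $y$. Hence, on functions supported in a fixed disc,
\begin{equation}\label{gain}
L'=\sum_\alpha A_\alpha(z)D_z^\alpha,\quad\text{where }A_\alpha(z):H_\gamma\to\cH_{\gamma+1}\text{ is smooth in }z.
\end{equation}
If $U$ is supported in $\{|x|\le\varepsilon\}$ and $0\le a\le1$, Hardy's inequality (Lemma~\ref{hardy}) gives
\begin{equation}\label{freeze}
\|U\|_{W_a}\le C\|r^a\nabla^kU\|,\qquad\|(L-L^0)U\|_{\cW_a}\le C\varepsilon\|r^a\nabla^kU\|.
\end{equation}

The formula $\cL(z)(r^\lambda\varphi(\omega))=\{r^{\lambda-m_\iota}(\tilde\cL(z,\lambda)\varphi)_\iota\}$ defines an operator
$$
\tilde\cL(z,\lambda):\prod_jW_p^k(-\omega_j,\omega_j)\to\prod_j\bigl(W_p^{k-2m}(-\omega_j,\omega_j)\times\mathbb C^{2m}\bigr).
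$$
(Our $\lambda$ is the $i\lambda$ of~\cite{G08}.) We call $\lambda$ an \emph{eigenvalue} at $z$ if this operator has a nontrivial kernel. A real number $\gamma$ is \emph{free} at $z$ if it is not an integer and there is no eigenvalue with $\Re\lambda=\gamma$.

For $s=0,1,\dots$, let $\cP_s$ be the space of homogeneous polynomials of degree $s$ on $K$. Let $\cQ_s$ be the space of data whose components are homogeneous polynomials in $y$ of degrees $s-m_\iota$ (zero if $s<m_\iota$). For all other $\lambda\in\mathbb C$, put $\cQ_\lambda=\{0\}$.

\begin{definition}
A \emph{power solution} with exponent $\lambda$ at $z$ is a finite sum $V=r^\lambda\sum_j\varphi_j(\omega)\ln^jr$ with smooth $\varphi_j$ such that $\cL(z)V\in\cQ_\lambda$. The exponent $\lambda$ is \emph{singular} if some such $V$ is not a polynomial.
\end{definition}

\begin{remark}\label{rem}
A number $\lambda\notin\{0,\dots,2m-2\}$ is singular if and only if it is an eigenvalue. This is clear unless $\lambda=s\ge2m-1$ is an integer. In that case $\dim\cP_s=\dim\cQ_s=N(s+1)$. If $s$ is not an eigenvalue, a power solution is determined by its datum, and $\cL(z):\cP_s\to\cQ_s$ is bijective; so $s$ is not singular. If $s$ is not singular, this map is onto by~\eqref{res}. It is then injective, and $s$ is not an eigenvalue.
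\end{remark}

\section{The Smoothness Criterion}\label{pres}

\subsection{Formulation of the Main Result}

The following conditions refer to a point $(0,z)$ of $\cK$.

\begin{condition}\label{A}
There are no singular exponents in the strip $\beta_0<\Re\lambda\le\beta$.
\end{condition}

\begin{condition}\label{B}
For each $\xi\in\R^d\setminus\{0\}$, the equation $\cL(z,\xi)V=0$ has no nonzero solution $V\in W_q^\ell(K)\cap C^\infty(\overline K\setminus\{0\})$.
\end{condition}

By homogeneity, it is enough to check $|\xi|=1$.

\begin{theorem}\label{main}
Let $n\ge2$, and let~\eqref{range} hold. Every generalized solution of problem~\eqref{prob} belongs to $W_p^k(G)$ if and only if Conditions~$\ref{A}$ and~$\ref{B}$ hold at every point of $\cK$.
\end{theorem}

For $n=2$, Condition~\ref{B} is void. If also $p=q=2$ and $k=2m$, we recover the criterion given by Theorems 3.1, 4.2, 5.1, and 5.2 of~\cite{G08}.

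In this section we prove sufficiency. The proof deals only with local solutions, so it applies to any operator $L$ of the kind described in Sec.~\ref{model}.

\subsection{Smoothness across the Edge}

For a Banach space $X$, let $\cD'(X)$ be the set of finite sums $\sum\partial_z^\alpha v_\alpha$ with $v_\alpha\in L_p(O;X)$. By Leibniz' formula, a family of bounded operators $X\to Y$ that is smooth in $z\in\overline O$ maps $\cD'(X)$ to $\cD'(Y)$. Identities between such families remain valid on $\cD'(X)$.

\begin{lemma}\label{weak}
Suppose that for all $z$ near $0$ there are no singular exponents with $\beta_0<\Re\lambda<\beta$. Let $U$ be a local solution and $a>0$. Then $U\in\cD'(W_a(K))$ if $O$ is small enough.
\end{lemma}

\begin{proof}
1. Decreasing $a$, we may assume that $\beta-a$ is a noninteger greater than $\beta_0$. By Lemma~\ref{angle}, after shrinking $O$ we can choose numbers
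$$
\gamma_0<\gamma_1<\dots<\gamma_J=\beta-a,\qquad\gamma_0\le-n-2/p,\quad\gamma_{i+1}-\gamma_i\le1,
$$
which are free for all $z\in\overline O$. We take the first $\gamma_i$ exceeding $\beta_0$ so close to $\beta_0$ that $(\beta_0,\gamma_i]$ contains no integer. By the hypothesis, no eigenvalue has its real part in this interval.

We prove successively for $\gamma=\gamma_0,\dots,\gamma_J$ that
\begin{equation}\label{ind}
U=\zeta P+W,\qquad W\in\cD'(H_\gamma),
\end{equation}
where $P$ is a polynomial in $y$ with coefficients in $\cD'(\mathbb C)$, and $\deg P<\ell$ as long as $\gamma\le\beta_0$. The case $\gamma=\gamma_J$ gives the lemma. Summing~\eqref{loc} over dyadic boxes shows that $r^{n+i}\nabla^iU\in L_p$ for $i\le k$. So~\eqref{ind} holds for $\gamma_0$, with $P=0$.

2. Assume~\eqref{ind}, and let $\gamma'$ be the next number. We have
$$
\cL(z)W=LU-L(\zeta P)-L'W.
$$
Apply part~2 of Lemma~\ref{hardy} to the first two terms on the right, and~\eqref{gain} to the third. The right-hand side becomes $\zeta\sum_{s<\gamma'}Q_s+\Phi$, where $Q_s\in\cD'(\cQ_s)$ and $\Phi\in\cD'(\cH_\gamma\cap\cH_{\gamma'})$. Since the left-hand side lies in $\cD'(\cH_\gamma)$, the terms with $s<\gamma$ vanish. Thus $\cL(z)W=\zeta Q+\Phi$, where $Q=Q_s$ if $(\gamma,\gamma')$ contains an integer $s$, and $Q=0$ otherwise.

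Let $\cR_\gamma(z)$ be the inverse of $\cL(z):H_\gamma\to\cH_\gamma$. The formula
\begin{equation}\label{S}
\cS(z)(Q,\Phi)=\cR_\gamma(z)(\zeta Q+\Phi)-\cR_{\gamma'}(z)\bigl(\Phi-(1-\zeta)Q\bigr)
\end{equation}
defines a smooth family of operators from $\cQ_s\times(\cH_\gamma\cap\cH_{\gamma'})$ to $H_\gamma+H_{\gamma'}$. Since $\cL(z)\cS(z)(Q,\Phi)=Q$, its range is described by part~3 of Lemma~\ref{angle}. For our distributions $Q$ and $\Phi$, we get
$$
W=\Sigma+W',\qquad\Sigma=\cS(z)(Q,\Phi),\qquad W'\in\cD'(H_{\gamma'}).
$$
It suffices to show that $\Sigma$ is a polynomial in $y$, of degree less than $\ell$ if $\gamma\le\beta_0$. Indeed, then $U-\zeta(P+\Sigma)=\zeta W'+(1-\zeta)W\in\cD'(H_{\gamma'})$.

If $\gamma>\beta_0$, the hypothesis shows that the range of every $\cS(z)$ lies in $\cP_s$ (or is zero), and we are done.

3. Let $\gamma\le\beta_0$. Let $\lambda_1(z),\dots,\lambda_\nu(z)$ be the numbers from part~3 of Lemma~\ref{angle}. Their number does not depend on $z$, and $\Re\lambda_j(z)\le\beta_0$ by item~1. For $0<\tau<1$, put $S_\tau V(y)=V(\tau y)$. The range of $\cS(z)$ is annihilated by $\prod_j(r\partial_r-\lambda_j)$. Since $1-\tau^{\lambda-\lambda_j}$ is divisible by $\lambda-\lambda_j$, it is also annihilated by $\prod_j(1-\tau^{-\lambda_j}S_\tau)$. Therefore
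\begin{equation}\label{CH}
\Sigma=\sum_{l=1}^\nu c_l(z,\tau)\,S_{\tau^l}(W-W'),
\end{equation}
where $\pm c_l$ is the $l$th elementary symmetric function of the numbers $\tau^{-\lambda_j(z)}$. For some $\gamma''<\gamma'$,
\begin{equation}\label{cl}
|c_l|\le C\tau^{-l\beta_0},\qquad|\partial_z^\alpha c_l|\le C_\alpha\tau^{-l\gamma''}.
\end{equation}
The first bound is clear. For the second, let $\Theta$ be the determinant from Lemma~\ref{angle}. The sum of $\tau^{-l\lambda_j}$ over its zeros equals $\frac1{2\pi i}\oint\tau^{-l\lambda}\,\Theta^{-1}\partial_\lambda\Theta\,d\lambda$, with a fixed contour in $\{\Re\lambda\le\gamma''\}$. We take $\gamma''>s$ if $s$ is present. So the power sums are smooth in $z$ and satisfy the second bound. Newton's identities transfer it to $c_l$.

Apply $\nabla_y^\ell$ to~\eqref{CH} on $A\times O$, where $A=\{y\in K:\rho<r<2\rho\}$, and let $\tau\to0$. Near the edge, $\nabla_y^\ell W=\nabla_y^\ell U\in L_q$. Hence
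$$
\|\nabla_y^\ell S_\tau W\|_{L_q(A\times O)}=\tau^{\beta_0}\|\nabla_y^\ell U\|_{L_q(\tau A\times O)}=o(\tau^{\beta_0}).
$$
By the first bound in~\eqref{cl}, the terms containing $W$ tend to zero in $L_q$. Next, $\nabla_y^\ell S_\tau W'$ is a sum of $z$-derivatives, of fixed orders, of functions that are $O(\tau^{\gamma'})$ in $L_p(A\times O)$. By the second bound, the terms containing $W'$ tend to zero as distributions. Since $\rho$ is arbitrary, $\nabla_y^\ell\Sigma=0$.
\end{proof}

\subsection{An A Priori Estimate for the Model Problem}

In this subsection, Condition~\ref{B} is assumed at $z=0$, and all spectral notions refer to this point.

\begin{lemma}\label{param}
Let $0<a<1$, let $\beta-a>\beta_0$ be free, and let $M\ge0$. Define $X$ and $Y$ as $W_a(K)$ and $\cW_a(K)$, with the weight $w=r^a(1+r)^{-M}$ in place of $r^a$. Then, for each $\xi\ne0$,
$$
\|V\|_X\le C\|\cL(0,\xi)V\|_Y,\qquad V\in X.
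$$
\end{lemma}

\begin{proof}
Apply~\eqref{loc} to $e^{i\xi z}V(y)$. With $A'_R=\{R/\Lambda<r<\Lambda R\}$ and $R$ bounded away from zero, we get
\begin{equation}\label{infty}
\|V\|_{W_p^k(R<r<2R)}\le C\bigl(\|\cL(0,\xi)V\|_{\cW_0(A'_R)}+R^{-1}\|V\|_{L_p(A'_R)}\bigr).
\end{equation}
By summation, the part of $\|V\|_X$ outside any neighborhood of the vertex is at most $C(\|\cL(0,\xi)V\|_Y+\|(1+r)^{-1}wV\|)$.

Near the vertex, write $\zeta V=\zeta P+V'$ with $V'\in H_{\beta-a}$, by Lemma~\ref{hardy}. That lemma and Lemma~\ref{angle} give
$$
\|V'\|_{H_{\beta-a}}\le C\|\cL(0)V'\|_{\cW_a(K)}\le C\bigl(\|\cL(0)(\zeta V)\|_Y+|P|\bigr).
$$
Near the vertex, $\cL(0)(\zeta V)$ differs from $\cL(0,\xi)V$ by lower-order terms. Altogether,
$$
\|V\|_X\le C\bigl(\|\cL(0,\xi)V\|_Y+\|(1+r)^{-1}wV\|+\|V\|_{W_p^{k-1}(r<1)}+|P|\bigr).
$$
The last three terms are compact seminorms on $X$. So it remains to show that the kernel is trivial. An element of the kernel is smooth away from the vertex. By iteration of~\eqref{infty}, it decays faster than any power of $r$. It belongs to $W_q^\ell(K)$ by parts~2 and~3 of Lemma~\ref{hardy}, and so it vanishes by Condition~\ref{B}.
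\end{proof}

Fix $b\in[0,1)$ with $\gamma:=\beta-b>\beta_0$. Choose $0<\delta<1/(2p)$ so small that $b+\delta<1$, $\gamma-\delta>\beta_0$, and no eigenvalue or integer $\lambda$ satisfies $0<|\Re\lambda-\gamma|\le\delta$. Put
$$
\varpi=r^{b+\delta}(1+r+|z|)^{-M},\qquad M=d/p+2\delta.
$$
Then
\begin{equation}\label{weight}
\int_{\R^d}\varpi^p\,dz=C\,r^{p(b+\delta)}(1+r)^{-2p\delta}.
\end{equation}

\begin{lemma}\label{liouville}
Let $\varpi\nabla^kU\in L_p(K\times\R^d)$, and let $L^0U$ be represented by polynomials in $(y,z)$ of degrees less than $k-m_\iota$. Then $U$ is the sum of a polynomial of degree less than $k$ and finitely many power solutions $V(y)$ with exponents on the line $\Re\lambda=\gamma$.
\end{lemma}

\begin{proof}
1. By Lemma~\ref{local}, $U$ is smooth away from the edge. Let $U'=\partial_z^\alpha U$ with $|\alpha|=k$. Then $L^0U'=0$. Take $X$ from Lemma~\ref{param} with $a=b+\delta$. Fix $\xi\ne0$, and let $\psi(z)$ have a smooth Fourier transform supported in the ball of radius $h<1$ about $\xi$. Put $v=e^{-i\xi z}(\psi*U')$, with convolution in $z$.

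Each $y$-derivative of $U'$ of order at most $k$ is a $z$-derivative of a component of $\nabla^kU$. Since $\varpi\ge w(1+|z|)^{-M}$, the function $v$ is smooth with values in $X$, and
$$
\mu:=\sup_z\,(1+h|z|)^{-M}\|v(z)\|_X<\infty.
$$
The spectrum of $v$ lies in the ball of radius $h$ about $0$. Hence $v=h^d\phi(h\,\cdot)*v$ for a fixed Schwartz function $\phi$, and $\|\nabla_z^iv(z)\|_X\le C_ih^i\mu(1+h|z|)^M$. Since $\cL(0,\xi+D_z)v=0$, Lemma~\ref{param} gives $\mu\le Ch\mu$, with $C$ independent of $h$. Thus $v=0$ for small $h$.

It follows that the Fourier transform of $U'$ in $z$ is supported at the origin, so $U'$ is a polynomial in $z$. A polynomial in $z$ whose product with $(1+|z|)^{-M}$ lies in $L_p(\R^d)$ is constant. Hence $U$ is a polynomial in $z$, and then, for the same reason, $\nabla^kU$ does not depend on $z$.

Consequently, $\nabla^{k-1}\nabla_zU$ is constant on each $K_j\times\R^d$. It is zero, because $\varpi\notin L_p$ by~\eqref{weight}. So $U=U_0(y)+P(y,z)$ with $\deg P<k$. Moreover,
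\begin{equation}\label{U0}
\cL(0)U_0\in\bigoplus_{s<k}\cQ_s,\qquad r^{b+\delta}(1+r)^{-2\delta}\nabla^kU_0\in L_p(K).
\end{equation}

2. The function $U_1=r^k\partial_r^kU_0=\prod_{s=0}^{k-1}(r\partial_r-s)U_0$ satisfies $\cL(0)U_1=0$. By~\eqref{U0} and~\eqref{loc}, it belongs to $H_{\gamma-\delta}+H_{\gamma+\delta}$. By Lemma~\ref{angle}, it is a sum of power solutions with $\Re\lambda=\gamma$. Integrating in $r$ and separating the exponents, we see that $U_0$ is a sum of power solutions whose exponents lie on this line or in $\{0,\dots,k-1\}$. The integrability in~\eqref{U0}, at zero for $s<\gamma-\delta$ and at infinity for $s>\gamma+\delta$, forces $\nabla^k$ to annihilate the terms with integer exponents $s\ne\gamma$.
\end{proof}

\begin{lemma}\label{apriori}
Suppose that the line $\Re\lambda=\beta-b$ contains no singular exponents. Then, uniformly for $a\ge0$ with $|a-b|\le\delta/2$,
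\begin{equation}\label{est}
\|r^a\nabla^kU\|\le C\|L^0U\|_{\cW_a},\qquad U\in W_a.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $F$ represent $L^0U$, and put $E=\{1<r<2,\ |z|<1\}$. We claim that for each $\epsilon>0$
\begin{equation}\label{box}
\|\nabla^kU\|_{L_p(E)}^p\le\epsilon\|\varpi\nabla^kU\|^p+C_\epsilon\|\varpi\nabla^{k-\mathbf m}F\|^p
\end{equation}
whenever the right-hand side is finite. Otherwise there are $U^\nu,F^\nu$ with
$$
\|\nabla^kU^\nu\|_{L_p(E)}=1,\qquad\|\varpi\nabla^kU^\nu\|^p\le1/\epsilon,\qquad\|\varpi\nabla^{k-\mathbf m}F^\nu\|\to0.
$$
Here ``locally'' will mean on bounded sets at positive distance from the edge. Subtract from $U^\nu$ suitable polynomials of degree less than $k$, and from $F^\nu$ their images. By Poincar\'e's inequality, a subsequence of $U^\nu$ then converges locally to some $U$, weakly in $W_p^k$ and strongly in $L_p$. Moreover, $\varpi\nabla^kU\in L_p$.

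By the same inequality, $F^\nu=Q^\nu+o(1)$ locally in $\cW_0$, where $Q^\nu$ are polynomial data of degrees less than $k-m_\iota$. Since $L^0U^\nu$ is locally bounded, the data $Q^\nu$ are bounded in a finite-dimensional space. We may assume that they converge. Thus $L^0U$ is such a polynomial datum, and $L^0(U^\nu-U)\to0$ locally in $\cW_0$. By~\eqref{loc}, $U^\nu\to U$ in $W_p^k(E)$. But $\nabla^kU=0$ by Lemma~\ref{liouville} and the hypothesis. This contradiction proves~\eqref{box}.

2. By translation and dilation, \eqref{box} holds with $E$ replaced by $\{R<r<2R,\ |z-z_0|<R\}$ and $\varpi$ by $\varpi(y/R,(z-z_0)/R)$. Multiply by $R^{pa-d-1}$ and integrate over $z_0\in\R^d$ and $R>0$. The left-hand side becomes a positive multiple of $\|r^a\nabla^kU\|^p$. By~\eqref{weight}, the weight on the right becomes
$$
Cr^{pa}\int_0^\infty t^{p(b+\delta-a)}(1+t)^{-2p\delta}\,\frac{dt}t\le C'r^{pa}.
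$$
Taking $\epsilon$ small, we obtain~\eqref{est}.
\end{proof}

\subsection{Proof of Sufficiency}

\begin{lemma}\label{strong}
Under the hypotheses of Lemma~$\ref{weak}$, let Condition~$\ref{B}$ hold at $z=0$. If $O$ is small enough, then $\chi U\in W_a$ for all $\chi\in C_0^\infty(O)$.
\end{lemma}

\begin{proof}
1. We may assume that $a<\min(1,\beta-\beta_0)$, so that~\eqref{est} holds with $b=a$. Replace each coefficient $c(y,z)$ of $L$ by $c(y,\chi_0(z)z)$, where $\chi_0$ is a cut-off function equal to one near $0$. Shrink $O$ so that $L$ is unchanged over $O$. If the support of $\chi_0$ and then $r_0$ are small enough, \eqref{est} and Hardy's inequality give
$$
\|V\|_{W_a}\le C\|LV\|_{\cW_a}
$$
for all $V\in W_a$ vanishing for $r\ge r_0$.

Let $\partial$ be one of the derivatives $\partial/\partial z_i$, and put $T_h=(1+h\partial)^{-1}$. This is convolution in $z_i$ with a probability density, hence a contraction in $W_a$ and $\cW_a$. We have
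\begin{equation}\label{conj}
T_hLT_h^{-1}=L-hT_h[\partial,L],
\end{equation}
where $[\partial,L]$ is obtained by differentiating the coefficients. Let $T$ be a product of at most $J$ such factors, with any directions and with parameters $h\le h_0$. Iterating~\eqref{conj}, we find that $TLT^{-1}-L:W_a\to\cW_a$ has norm at most $C_Jh_0$. So, for small $h_0=h_0(J)$ and for $V$ vanishing when $r\ge r_0$,
\begin{equation}\label{T}
\|TV\|_{W_a}\le C\|TLV\|_{\cW_a}\qquad\text{whenever }TV\in W_a.
\end{equation}

2. The operator $T_h\partial=h^{-1}(1-T_h)$ is bounded. So, by Lemma~\ref{weak}, there is a product $T$ such that $T(\chi U)\in W_a$ for all $\chi\in C_0^\infty(O)$. The number $J$ of its factors does not depend on their parameters, which we set equal to $h_0$. We remove the factors one at a time.

Write $T=T'T_{h_0}$, and take $\chi_1\in C_0^\infty(O)$ equal to one near the support of $\chi$. Then
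$$
T'L(\chi U)=T'(\chi LU)+\bigl(T'[L,\chi]T'^{-1}\bigr)(1+h_0\partial)\,T(\chi_1U).
$$
The transformations do not change $z$, so $[L_\iota,\chi]$ has order at most $m_\iota-1$. By~\eqref{conj} for this commutator, the right-hand side lies in $\cW_a$. For $0<h\le h_0$ we have $T'T_h(\chi U)\in W_a$, because $T_hT_{h_0}^{-1}$ is bounded. Thus~\eqref{T} yields
$$
\|T_hT'(\chi U)\|_{W_a}\le C\|T'L(\chi U)\|_{\cW_a}.
$$
Letting $h\to0$, we get $T'(\chi U)\in W_a$. After $J$ steps, $\chi U\in W_a$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~$\ref{main}$]
Let $U$ be a local solution. Apply Lemma~\ref{strong} at every point of $O$. This gives $\chi U\in W_a$ for all $a>0$ and $\chi\in C_0^\infty(O)$. By Hardy's inequality, $\chi U\in W_p^{k-1}$ for all such $\chi$. Hence $L(\chi U)=\chi LU+[L,\chi]U\in\cW_0$. Now use Lemma~\ref{apriori} with $b=0$, together with~\eqref{freeze}. If $r_0$ and the support of $\chi$ are small, we obtain
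$$
\|\chi U\|_{W_a}\le C\|L(\chi U)\|_{\cW_0},\qquad0<a\le\delta/2,
$$
with $C$ independent of $a$. By Fatou's lemma, $\chi U\in W_p^k$. Since $\cK$ is compact, $u\in W_p^k(G)$.
\end{proof}

\section{Consistency Conditions in the Border Case}\label{border}

Let $p=2$, so that $\beta=k-1$. If $k-1$ is an eigenvalue, Condition~\ref{A} fails by Remark~\ref{rem}. When this eigenvalue is proper in the sense of~\cite{G08}, smoothness can be restored by a condition on the data. Fix an orbit, coordinates near it, and a small ball $O$.

\begin{condition}\label{C}
For all $z\in O$, there are no singular exponents with $\beta_0<\Re\lambda<k-1$, and every power solution $V$ with $\Re\lambda=k-1$ and $\cL(z)V=0$ is a polynomial. The dimension of the space of these polynomials does not depend on $z$.
\end{condition}

For a datum $F$, define a vector $\cJ F(r,z)\in\mathbb C^{Nk}$ as follows. A boundary component contributes $\partial_r^{k-1-m_\iota}F_\iota$, taken on its side. If $k>2m$, an interior component contributes $\nabla_y^{k-1-2m}F_\iota$, taken on the ray $\omega=0$. Then $\cJ$ maps $\cQ_{k-1}$ bijectively onto the constant vectors. Let $\Pi(z)$ be the orthogonal projection with kernel $\cJ\cL(z)\cP_{k-1}$. It is smooth in $z$ by Condition~\ref{C}. Put
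$$
[f]_a^2=\iint r^{2a-1}|f(r,z)|^2\,dr\,dz.
$$

\begin{definition}
A datum $F$ is \emph{consistent} if $[\chi\Pi\cJ F]_0<\infty$ for all $\chi\in C_0^\infty(O)$.
\end{definition}

\begin{condition}\label{D}
$(\Pi\cJ LW)(0,z)=0$ for every polynomial $W$ on $K\times\R^d$.
\end{condition}

For $n=2$ and $k=2m$, these correspond to Definition 4.1 and part~2 of Condition 4.3 in~\cite{G08}. Recall that the datum of a generalized solution is $\{f_0,\ f_{i\mu}-\mathbf B^2_{i\mu}u\}$ near the edge.

\begin{theorem}\label{thborder}
Let $p=2$, and let Condition~$\ref{C}$ hold.
\begin{enumerate}
\item Suppose that Conditions~$\ref{B}$ and~$\ref{D}$ hold for all $z\in O$. A local solution $U$ satisfies $\chi U\in W_2^k$ for all $\chi\in C_0^\infty(O)$ if and only if $LU$ is consistent.
\item Suppose that one of these two conditions fails at some $z\in O$. Then there is a generalized solution $u\notin W_2^k(G)$, supported near the orbit of that point, whose datum is consistent.
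\end{enumerate}
\end{theorem}

\begin{proof}
1. Consider operators
$$
\cC U(r,z)=\sum_\nu c_\nu(r,z)(D^{\alpha_\nu}U)(re_\nu,z),\qquad|\alpha_\nu|\le l,\quad e_\nu\in\overline K\setminus\{0\},
$$
with smooth $c_\nu$. Call $\cC$ \emph{balanced} if $\cC W=0$ at $r=0$ for all polynomials $W$. This means that the coefficients $c_\nu(0,z)$ belonging to the same derivative and the same angle sum to zero. Such an operator is a combination of differences $v(re,z)-v(re',z)$ within one angle and of terms $O(r)v(re,z)$, where $v=D^\alpha U$. The trace and Poincar\'e inequalities on dyadic annuli give
\begin{align*}
[v(re,z)-v(re',z)]_a&\le C\|r^a\nabla_yv\|,\\
[rv(re,z)]_a&\le C\bigl(\|r^av\|+\|r^{a+1}\nabla_yv\|\bigr).
\end{align*}
Hence, for $0\le a\le1$ and $U$ supported in a fixed compact set,
\begin{equation}\label{bal}
[\cC U]_a\le C\sum_{i\le l+1}\|r^a\nabla^iU\|.
\end{equation}
For constant coefficients, no restriction on the support is needed.

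The operator $\Pi\cJ\cL(z)$ is balanced, by the definition of $\Pi$. Under Condition~\ref{D}, so are $\cC:=\Pi\cJ L$ and its frozen principal part $\cC^0=\Pi(0)\cJ L^0$. They have order $k-1$, so~\eqref{bal} proves the ``only if'' part of assertion~1. The same bounds and Hardy's inequality show that
\begin{equation}\label{balfreeze}
[(\cC-\cC^0)U]_a\le C\varepsilon\|r^a\nabla^kU\|\quad\text{if $U$ is supported in }\{|x|\le\varepsilon\}.
\end{equation}

2. For the ``if'' part, it suffices to work near $z=0$. We claim that, uniformly for $0\le a\le\delta/2$,
\begin{equation}\label{estb}
\|r^a\nabla^kU\|\le C\bigl(\|L^0U\|_{\cW_a}+[\cC^0U]_a\bigr),\qquad U\in W_a.
\end{equation}
Follow the proof of Lemma~\ref{apriori} with $b=0$, adding the term
$$
C_\epsilon\iint_{1<r<2,\ |z|<1}|\cC^0U|^2\,dr\,dz
$$
to the right-hand side of~\eqref{box}. It is unaffected by the subtraction of polynomials of degree less than $k$. The limit $U$ now also satisfies $\cC^0U=0$ on this set. By Lemma~\ref{liouville} and Condition~\ref{C}, $U=P+V$, where $\deg P<k$ and $V$ is a power solution with exponent $k-1$. Then $\Pi(0)\cJ\cL(0)V=0$, so $\cL(0)V=\cL(0)P_1$ for some $P_1\in\cP_{k-1}$. By Condition~\ref{C}, $V-P_1$ is a polynomial, and again $\nabla^kU=0$. Integration over $z_0$ and $R$ turns the added term into a multiple of $[\cC^0U]_a^2$. This proves~\eqref{estb}.

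Let $U$ be a local solution with consistent datum. As before, Lemma~\ref{strong} gives $\chi U\in W_a\cap W_2^{k-1}$ for all $a>0$, and $L(\chi U)\in\cW_0$. The commutator of $\cC$ with $\chi$ is balanced and has order $k-2$. Hence $[\cC(\chi U)]_0<\infty$. If $r_0$ and the support of $\chi$ are small, then \eqref{estb}, \eqref{freeze}, and~\eqref{balfreeze} bound $\|\chi U\|_{W_a}$ uniformly as $a\to0$. Thus $\chi U\in W_2^k$.

3. Let Condition~\ref{D} fail, say at $z=0$. There is a smooth $W$ with small support such that $c(z)=(\Pi\cJ LW)(0,z)$ is nonzero at $0$. Define $Q(z)\in\cQ_{k-1}$ by $\cJ Q=c$. Choose $\gamma$ with $\max(\beta_0,k-2)<\gamma<k-1$, and put $V=\zeta\cR_\gamma(z)(\zeta Q(z))$.

Near the edge, $LV=Q+L'V$. By~\eqref{gain}, $L'V\in C_0^\infty(O;\cH_{k-1})$, and such data are consistent by the trace inequality. So $W-V$ is a local solution with consistent datum. On the other hand, $\Pi\cJ\cL(z)V=c(z)$ for small $r$. Hence $V\notin W_2^k$ by~\eqref{bal}.

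The case in which only Condition~\ref{B} fails is treated at the end of Sec.~\ref{viol}.
\end{proof}

Theorem~\ref{thborder} does not cover a border eigenvalue whose multiplicity changes along the edge. In that case Theorem~\ref{main} shows that nonsmooth solutions exist, but we do not describe the data that give smooth ones.

\section{Violation of Smoothness}\label{viol}

The two theorems of this section prove the necessity part of Theorem~\ref{main}.

\subsection{A Singular Exponent inside the Strip}

\begin{theorem}
If at some point of $\cK$ there is a singular exponent with $\beta_0<\Re\lambda<\beta$, then some generalized solution does not belong to $W_p^k(G)$.
\end{theorem}

\begin{proof}
Let the point be $z=0$. Let $V$ be a nonpolynomial power solution with exponent $\lambda$, and put $Q=\cL(0)V$. Choose $\gamma_0<\dots<\gamma_J$, with gaps at most $1$ and free for $z\in\overline O$, such that
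$$
\beta_0<\gamma_0<\Re\lambda<\gamma_1<\beta\le\gamma_J.
$$
The datum $\Phi=\cL(0)(\zeta V)-\zeta Q$ is supported in an annulus. Define $\Sigma(z)=\cS(z)(Q,\Phi)$ by~\eqref{S}, with $\gamma=\gamma_0$ and $\gamma'=\gamma_1$. Then $\Sigma(0)=\zeta V-(\zeta-1)V=V$. By continuity, $\nabla_y^k\Sigma(z)\ne0$ for $z$ near $0$.

Take $\chi\in C_0^\infty(O)$ equal to one near $0$, and set
$$
U^0=\chi\zeta\Sigma,\qquad U^i=-\zeta\cR_{\gamma_i}(z)L'U^{i-1},\qquad U=U^0+\dots+U^J.
$$
By~\eqref{gain}, $U^i\in C_0^\infty(O;H_{\gamma_i})$. So $U\in W_q^\ell$, and $U\in W_p^k$ away from the edge. Near the edge, $LU=\chi Q+L'U^J$ with $L'U^J\in C_0^\infty(O;\cH_\beta)$. Thus $LU\in\cW_0$, and $U$ defines a generalized solution.

For $z$ near $0$, we have $U(\cdot,z)-\zeta\Sigma(z)\in H_{\gamma_1}$. Also, $r^{\beta-\gamma_1}\nabla_y^k\Sigma(z)$ is a nonzero finite sum of terms $r^\mu\psi(\omega)\ln^jr$ with $\Re\mu<-2/p$. It is not in $L_p$ near the vertex. Therefore $\nabla_y^kU(\cdot,z)\notin L_p(K)$ for all these $z$.
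\end{proof}

\subsection{The Line $\Re\lambda=\beta$ and Violation of Condition~\ref{B}}

\begin{theorem}\label{nec}
Suppose that at some point of $\cK$ there are no singular exponents with $\beta_0<\Re\lambda<\beta$, but Condition~$\ref{A}$ or~$\ref{B}$ fails. Then some generalized solution does not belong to $W_p^k(G)$.
\end{theorem}

\begin{proof}
1. Let the point be $z=0$, and assume that all generalized solutions are in $W_p^k(G)$. By~\eqref{loc}, the local solutions supported in a small closed ball form a Banach space with the norm $\|U\|_{W_q^\ell}+\|LU\|_{\cW_0}$. On this space, the closed graph theorem gives
\begin{equation}\label{cg}
\|U\|_{W_p^k}\le C\bigl(\|U\|_{W_q^\ell}+\|LU\|_{\cW_0}\bigr).
\end{equation}
Insert $U(x/\varepsilon)$, where $U\in W_p^k$ has bounded support. Divide by $\varepsilon^{n/p-k}$ and let $\varepsilon\to0$. By~\eqref{range} and~\eqref{freeze}, we obtain $\|\nabla^kU\|\le C\|L^0U\|_{\cW_0}$. By density, this holds for all $U\in W_p^k(K\times\R^d)$. Now take $U=R^{-d/p}\phi(z/R)e^{i\xi z}V(y)$ with $0\ne\phi\in C_0^\infty$, and let $R\to\infty$. For each $\xi\in\R^d$, including $\xi=0$, this gives
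\begin{equation}\label{nec2}
\|\nabla_y^kV\|\le C_\xi\|\cL(0,\xi)V\|_{\cW_0(K)},\qquad V\in W_p^k(K).
\end{equation}

2. Suppose that $\lambda$ is singular and $\Re\lambda=\beta$. The operator $r\partial_r-\lambda$ maps power solutions with exponent $\lambda$ to power solutions with zero datum, and it lowers the degree in $\ln r$. So there is a nonpolynomial power solution $V$ for which $P=(r\partial_r-\lambda)V$ is a polynomial, possibly zero. Then $P=r^\lambda\varphi_1$ and $V=P\ln r+r^\lambda\varphi_0$. Writing $\cL(0)V=Q=\{r^{\lambda-m_\iota}\tilde Q_\iota\}$, we have
$$
\tilde\cL(0,\lambda)\varphi_1=0,\qquad\partial_\lambda\tilde\cL(0,\lambda)\varphi_1+\tilde\cL(0,\lambda)\varphi_0=\tilde Q.
$$
For $0<h<1$, put $V_h=h^{-1}(r^h-1)P+r^{\lambda+h}\varphi_0$. Then $\zeta V_h\in W_p^k(K)$, and $V_h\to V$ in $C^\infty(\overline K\setminus\{0\})$ as $h\to0$. By Taylor's formula in $\lambda$,
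$$
\cL(0)V_h=r^hQ+h\{r^{\lambda+h-m_\iota}\psi_{h,\iota}(\omega)\},
$$
with $\psi_h$ bounded in $C^\infty$. Since $\nabla^{k-\mathbf m}Q=0$, the derivatives $\nabla^{k-\mathbf m}$ of this representative are $O(hr^{h-2/p})$. Their norm in $L_p(r<1)$ is $O(h^{1-1/p})$. Hence $\cL(0)(\zeta V_h)$ is bounded in $\cW_0(K)$. By~\eqref{nec2} and Fatou's lemma, $\nabla^k(\zeta V)\in L_p$. This is impossible, because $\nabla^kV\ne0$ and $\Re\lambda-k=-2/p$. So Condition~\ref{A} holds at $z=0$.

3. Let $V\in W_q^\ell(K)\cap C^\infty(\overline K\setminus\{0\})$ solve $\cL(0,\xi)V=0$, $\xi\ne0$. The operator $\cL(0,\xi)$ is of the kind described in Sec.~\ref{model}, with $d=0$ and principal part $\cL(0)$. By item~2 and the sufficiency already proved, $\zeta V\in W_p^k(K)$. By~\eqref{loc}, the $W_p^k$ norms of $V$ on large annuli grow at most polynomially, and then they decay rapidly by~\eqref{infty}. Thus $V\in W_p^k(K)$. Now~\eqref{nec2} gives $\nabla^kV=0$, whence $V=0$. So Condition~\ref{B} holds as well, a contradiction.
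\end{proof}

\begin{proof}[End of the proof of Theorem~$\ref{thborder}$]
Let Conditions~\ref{C} and~\ref{D} hold, and let Condition~\ref{B} fail at $z=0$. Assume that all local solutions with small support and consistent datum are in $W_2^k$. Then~\eqref{cg} holds for them with $[\cC U]_0$ added on the right. By~\eqref{bal} and~\eqref{balfreeze}, the two limits in item~1 above yield~\eqref{nec2} with $[\Pi(0)\cJ\cL(0,\xi)V]_0$ added on the right. This term vanishes on the kernel of $\cL(0,\xi)$.

Since $\cC^0$ is balanced, the plane operator $\cL(0,\xi)$ satisfies Condition~\ref{D}. So item~3 applies, with assertion~1 of Theorem~\ref{thborder} for $d=0$ in place of Theorem~\ref{main}. It shows that the kernel is trivial, a contradiction.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Consider problem~\eqref{intro} with $\ell=1$, $q=2$, $k=2$. Use geodesic normal coordinates, with $y_1$ the distance to $\partial G$. Then $K=\{y_1>0\}$, and $\Omega_\sigma$ are rotations through $\pm\pi/2$. Put $b=b_1+b_2$ at a point of $\cK$. The eigenvalues are the zeros of
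$$
\lambda^{-1}\sin(\pi\lambda/2)\bigl(2\cos(\pi\lambda/2)+b\bigr).
$$
Those with $0<\Re\lambda<2$ are real. So, by Remark~\ref{rem}, Condition~\ref{A} is equivalent to~\eqref{introcond}.

Condition~\ref{B} holds for every $b$. After scaling, we must consider $V\in W_2^1(K)$ with $\Delta V=V$. Let $f$ be the even part of $V(0,\cdot)$. The nonlocal conditions give
$$
f(y_2)=-\frac b2V(|y_2|,0)=-\frac b{4\pi}\int e^{-|y_2|\sqrt{1+\theta^2}}\hat f(\theta)\,d\theta.
$$
Since $f\in W_2^{1/2}(\R)$, the even function $\phi(t)=\hat f(\sinh t)\cosh t$ lies in $L_2(\R)$. Take the Fourier transform in $y_2$ and use the identity
$$
\frac{2\cosh t\cosh t'}{\cosh^2t+\sinh^2t'}=\frac1{\cosh(t-t')}+\frac1{\cosh(t+t')}.
$$
We obtain $\phi=-\frac b{2\pi}\,\phi*\frac1{\cosh}$, that is, $(2\cosh(\pi\tau/2)+b)\hat\phi(\tau)=0$. Hence $f=0$ and $V(\cdot,0)=0$. So $V$ has zero boundary values and vanishes. Theorem~\ref{main} now gives the criterion~\eqref{introcond}.

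If $p=2$ and $b\equiv0$ on $\cK$, Theorem~\ref{thborder} applies. Regard $b_\sigma$ and $f_\sigma$ as functions of $(r,z)$. Condition~\ref{D} says that $\partial_r(b_1+b_2)=0$ on $\cK$. When it holds, $u\in W_2^2(G)$ if and only if
$$
\int_\cK\int_0^\varepsilon|\partial_r(f_1+f_2)|^2\,\frac{dr}r\,dz<\infty.
$$
\end{example}

\begin{example}
Condition~\ref{B} cannot be dropped. Let $n=3$, $p=q=2$, $\ell=1$, $k=2$. Suppose that near some point of $\cK$ we have $K=\{|\omega|<\omega_0\}$, $\omega_0<\pi/2$, and the problem is
$$
\Delta u=f_0,\qquad\partial_\nu u(y_1,y_2,z)-\sin\omega_0\,(D_zu)(y_1,0,z)=f_\sigma\quad\text{on the sides},
$$
where $\nu$ is the outward normal. On each side, the map $y\mapsto(y_1,0)$ agrees with a rotation followed by a homothety. The operator $\cL(z)$ is that of the Neumann problem, with eigenvalues $\pi j/(2\omega_0)$, $j\in\mathbb Z$. So Condition~\ref{A} holds. However, $V=e^{-y_1}\in W_2^1(K)$ solves $\cL(z,1)V=0$. By Theorem~\ref{nec}, there are generalized solutions outside $W_2^2(G)$.
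\end{example}

\appendix
\section{Appendix}

\subsection{Local Estimates and Weighted Spaces}

For a sufficiently large constant $\Lambda$, put
$$
E_R=\{R<r<2R,\ |z-z_0|<R\},\quad E'_R=\{R/\Lambda<r<\Lambda R,\ |z-z_0|<\Lambda R\}.
$$

\begin{lemma}\label{local}
Let $U\in W_p^k(E'_R)$ and $LU=F$, with $R$ and $|z_0|$ small. Then
\begin{multline}\label{loc}
\sum_{i\le k}R^i\|\nabla^iU\|_{L_p(E_R)}\\
\le C\Bigl(\sum_\iota\sum_{i\le k-m_\iota}R^{i+m_\iota}\|\nabla^iF_\iota\|_{L_p(E'_R)}+R^{n/p-n}\|U\|_{L_1(E'_R)}\Bigr).
\end{multline}
The last term is at most $C\|U\|_{L_p(E'_R)}$. For $L^0$, and for $\cL(z)$ with $n$ replaced by $2$, the estimate holds for all $R$ and $z_0$, locally uniformly in $z$. If $F$ is smooth away from the edge, then so is $U$.
\end{lemma}

\begin{proof}
Rescale to $R=1$. We use the interior and boundary $L_p$ estimates and regularity theorems for local elliptic problems~\cite{ADN}, with the usual $L_1$ remainder. The nonlocal terms involve $U$ only on compact subsets of the open set $K\times\R^d$, so the interior estimate bounds them. Move them to the right-hand side and apply the boundary estimate. Regularity follows in the same two steps.
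\end{proof}

\begin{lemma}\label{hardy}
Consider functions that vanish for $r\ge r_0$.
\begin{enumerate}
\item If $e>-2/p$, then $\|r^ev\|\le(e+2/p)^{-1}\|r^{e+1}\nabla_yv\|$. In particular, $W_a\subset W_p^{k-1}$ for $a\le1$. On $K$, this embedding is compact for $a<1$.
\item Let $a\ge0$ and $\gamma=\beta-a\notin\mathbb Z$. Each $V\in W_a(K)$ has a unique decomposition $V=\zeta P+V'$ with $P\in\bigoplus_{s<\gamma}\cP_s$ and $V'\in H_\gamma$. Both terms depend boundedly on $V$. The same holds for data, with $\cW_a(K)$, $\cQ_s$, and $\cH_\gamma$.
\item If $\gamma>\beta_0$, then $H_\gamma\subset W_q^\ell(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard; cf.~\cite{Kon,D88}. Part~1 is Hardy's inequality. Compactness follows from it with $e<0$ and from Rellich's theorem. For $e<-2/p$, Hardy's inequality holds for $v-v(0)$. Applying the two versions successively to the derivatives of orders $k-1,\dots,0$ gives part~2; the value $e=-2/p$ does not occur because $\gamma\notin\mathbb Z$. Part~3 follows from Sobolev's embedding on dyadic annuli.
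\end{proof}

\subsection{Nonlocal Problems in Plane Angles}

For $p=2$ and fixed $z$, the following facts go back to~\cite{Kon,Sk86,Sk90}. We include a proof for the case we need.

\begin{lemma}\label{angle}
\begin{enumerate}
\item The eigenvalues are the zeros of a function $\Theta(z,\lambda)$ which is smooth in $z$ and entire in $\lambda$, and $\Theta\tilde\cL^{-1}$ is entire in $\lambda$. In each vertical strip the eigenvalues are bounded, locally uniformly in $z$. Hence a number that is free at $z$ is free at nearby points.
\item If $\gamma$ is free, then $\cL(z):H_\gamma\to\cH_\gamma$ has a bounded inverse $\cR_\gamma(z)$, which is smooth in $z$.
\item Let $\gamma<\gamma'\le\gamma+1$ be free. Let $\lambda_1,\dots,\lambda_\nu$ be the zeros of $\Theta(z,\cdot)$ with $\gamma<\Re\lambda<\gamma'$, counted with multiplicity, together with the integer $s\in(\gamma,\gamma')$ if there is one. Suppose that $V\in H_\gamma+H_{\gamma'}$ and $\cL(z)V=Q\in\cQ_s$, where $Q=0$ if there is no such $s$. Then $\prod_j(r\partial_r-\lambda_j)V=0$, and $V$ is a sum of power solutions with exponents $\lambda_j$.
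\end{enumerate}
\end{lemma}

\begin{proof}
1. Take fundamental systems of the ordinary differential equations in $\omega$, normalized at $\omega=0$. Let $\Theta$ be the determinant of the $2mN$ boundary conditions applied to them. The first assertions follow from variation of constants and Cramer's rule. In a vertical strip, \eqref{loc} applied to $r^\lambda\varphi$ gives
$$
\|\varphi\|_{W_p^k}+|\lambda|\,\|\varphi\|\le C\bigl((1+|\lambda|)^k\|\tilde\cL(z,\lambda)\varphi\|+\|\varphi\|\bigr),
$$
with $\tilde\cL\varphi$ measured in its target space. So, for large $|\Im\lambda|$, the inverse $\tilde\cL^{-1}$ exists and grows at most polynomially.

2. Smooth data $\Phi$ with compact support away from the vertex are dense in $\cH_\gamma$ and in $\cH_\gamma\cap\cH_{\gamma'}$. For such data, a solution in $H_\gamma$ is
\begin{equation}\label{mellin}
\frac1{2\pi i}\int_{\Re\lambda=\gamma}r^\lambda\tilde\cL(z,\lambda)^{-1}\tilde\Phi(\lambda)\,d\lambda,\qquad\tilde\Phi_\iota(\lambda)=\int_0^\infty r^{m_\iota-\lambda}\Phi_\iota\,\frac{dr}r.
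\end{equation}
It remains to prove $\|V\|_{H_\gamma}\le C\|\Phi\|_{\cH_\gamma}$ for $\Phi=\cL(z)V$. Regard $v=r^{-\gamma}V$ as a function of $t=\ln r$ and $\omega$. Summing~\eqref{loc}, we get
$$
\|V\|_{H_\gamma}\le C\bigl(\|\Phi\|_{\cH_\gamma}+\|v\|_{L_p(dt\,d\omega)}\bigr).
$$
Let $\phi_h(t)=h^{-1}\phi(t/h)$, where $\hat\phi\in C_0^\infty$ and $\hat\phi(0)=1$. Then $\|v-\phi_h*v\|\le Ch\|V\|_{H_\gamma}$. The function $\phi_h*v$ is obtained from $\{r^{m_\iota-\gamma}\Phi_\iota\}$ by the Fourier multiplier $\hat\phi(h\tau)\tilde\cL(z,\gamma+i\tau)^{-1}$. This multiplier is smooth and compactly supported, so its kernel is integrable. Hence $\|\phi_h*v\|\le C_h\|\Phi\|_{\cH_\gamma}$. A small $h$ gives the estimate. The inverse is smooth in $z$ because $\cL(z)$ is.

3. Write $Q=\{r^{s-m_\iota}\tilde Q_\iota\}$. The function
\begin{equation}\label{res}
V_Q=\operatorname*{Res}_{\lambda=s}\ \frac{r^\lambda\tilde\cL(z,\lambda)^{-1}\tilde Q}{\lambda-s}
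\end{equation}
is a power solution with datum $Q$. Write $V-V_Q=V_1-V_2$ with $V_1\in H_\gamma$ and $V_2\in H_{\gamma'}$. Then $\Phi:=\cL(z)V_1=\cL(z)V_2$ lies in $\cH_\gamma\cap\cH_{\gamma'}$, and $V-V_Q=(\cR_\gamma-\cR_{\gamma'})\Phi$. Shift the contour in~\eqref{mellin} and use density. This shows that $V_Q-V$ is the sum of the residues of $r^\lambda\tilde\cL^{-1}\tilde\Phi$ in the strip. Applying $\prod_j(r\partial_r-\lambda_j)$ multiplies the functions under the residue signs by $\prod_j(\lambda-\lambda_j)$, which removes all their poles. Separating the exponents gives the last assertion.
\end{proof}

\end{document}
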